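\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,hmargin=30mm,vmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label=(\alph*),itemsep=0.3ex}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tcn}{\bar\omega}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\risk}{risk}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Cliques in arbitrary inhomogeneous random graphs:\\ bounded fluctuations and a converse to the second moment method}
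\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider inhomogeneous random graphs under the single assumption that all edge probabilities are at most some $p<1$. We prove that the variance of the clique number is bounded by a constant depending only on $p$, and not on the number of vertices, the vertex types or the kernel. The upper tail is sub-Gaussian and the lower tail decays doubly exponentially. When $p\to0$ the clique number is always concentrated on two consecutive integers. For fixed $p$ no bounded number of values suffices in general, but two do suffice for random subgraphs of large vertex-transitive graphs. Behind these results is an analogue for cliques of Lyons' theorem on tree percolation: for every family of vertex sets, the best weighted second moment bound gives the probability that some member is a clique up to a constant factor. As a consequence, we determine the detection threshold for a planted clique up to an additive constant, for every matrix of edge probabilities bounded away from one.
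\end{abstract}

\section{Introduction}
One of the earliest surprises in the theory of random graphs is that the clique number of an Erd\H{o}s--R\'enyi graph hardly fluctuates. For a fixed edge probability it grows like $\log(n)$, yet with high probability it takes one of two consecutive values \cite{Matula,BE}. The proof is a computation. Two moments of the number of $k$-cliques are evaluated, and the resulting upper and lower bounds turn out to meet.

In this work we ask whether this rigidity survives when the edge probabilities are arbitrary. In that generality there is nothing to compute. Moreover, the expected number of $k$-cliques can be huge even though such cliques are very unlikely, because each of them may have to contain a rare smaller clique. It is not clear in advance that moment methods can locate the clique number, or that its fluctuations stay bounded.

The question was raised by Bogerd, Castro, and van der Hofstad \cite{BCH}. They proved two-point concentration for rank-1 random graphs with edge probabilities bounded away from one, under a mild additional condition on the weights, and asked whether this is a feature of rank-1 kernels or holds more widely. Their motivation was the detection of planted cliques, for which one has to know how large the cliques of the null model are.

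\paragraph{Related work.}
Random graphs defined by a general kernel were studied systematically by Bollob\'as, Janson, and Riordan \cite{BJR} in the sparse case. In the dense case, Dole\v{z}al, Hladk\'y, and M\'ath\'e \cite{DHM} found the clique number up to a factor $1+o(1)$ for a fixed graphon bounded away from zero and one. McKinley \cite{McK} considered graphons that approach one. For arbitrary edge probabilities bounded away from one, the Efron--Stein inequality \cite{BLM} bounds the variance of the clique number by its mean, and hence by $O(\log n)$. We are not aware of a better bound in this generality. Recent results on concentration in a bounded window \cite{AK,BH,BMM} concern the homogeneous model. Detection of planted subgraphs is treated in \cite{AV} for homogeneous and in \cite{BCHV} for inhomogeneous null models.

The weighted second moment method is known to be sharp up to a constant in some settings with a Markov structure. These include percolation on trees, by a theorem of Lyons \cite{Lyons}, and hitting problems for Markov processes \cite{FS,BPP}. For general increasing events, the expectation threshold theorems \cite{FKNP,PP} locate the threshold up to a logarithmic factor in the edge density. This is too coarse for our purposes, since in a dense graph even a constant factor changes the clique number at first order.

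\paragraph{Our contribution.}
We show that bounded fluctuations require no structure at all. Our bounds are non-asymptotic and depend only on an upper bound $p<1$ for the edge probabilities. In particular, if the edges of any graph are deleted by independent fair coin flips, then the variance of the resulting clique number is at most an absolute constant. Two-point concentration is equally universal when $p\to0$. For fixed $p$ it can fail, and we show that for independent edges every failure is caused by rare cliques of bounded size.

We also prove that the second moment method, with the right weights, is always sharp up to a constant factor for cliques. This gives a variational description of the clique number up to an additive constant. It also shows that, for any family of candidate locations of a planted clique, the scan test has minimax risk up to a constant factor.

\section{Main results}
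\label{sec:main}
Let $X_1,\dots,X_n$ be independent random elements of a measurable space, called \emph{types}. They need not have the same distribution. Let $W$ be a symmetric measurable \emph{kernel} with values in $[0,1]$. Given the types, the graph $G$ on $[n]=\{1,\dots,n\}$ contains each edge $ij$ independently with probability $W(X_i,X_j)$. Both the types and the kernel may depend on $n$ in any way. With $X_i=i$ we obtain the \emph{matrix model}, in which edges are independent with arbitrary probabilities $p_{ij}$. We write $\omega(G)$ for the clique number, and regard the empty set as a clique.

Throughout, $p_0\in(0,1)$ is fixed. All results are stated under the following assumption.

\begin{assumption}
\label{ass}
The kernel satisfies $W\le p$, where $0<p\le p_0$.
\end{assumption}

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $p_0$ and on any parameters shown as subscripts.

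\subsection{The clique number}
We center the clique number at one of its quantiles. Corollary~\ref{cor:planted} below describes this quantile in terms of the edge probabilities.

\begin{definition}[Typical clique number]
Let $\tcn$ be the largest integer $k$ with $\P(\omega(G)\ge k)\ge p^{1/6}$.
\end{definition}

\begin{theorem}
\label{thm:main}
For every integer $t\ge1$,
\begin{equation}
\label{eq:main}
\P\bigl(\omega(G)\ge\tcn+t\bigr)\le p^{ct^2}
\qquad\text{and}\qquad
\P\bigl(\omega(G)<\tcn-t\bigr)\le\exp\bigl(-c\,p^{-ct}\bigr).
\end{equation}
In particular,
\[
\Var(\omega(G))\le C
\qquad\text{and}\qquad
\P\bigl(\omega(G)\in\{\tcn-1,\tcn\}\bigr)\ge1-Cp^{c}.
\]
\end{theorem}

We will see in Section~\ref{sec:examples} that, for fixed $p$, both bounds in \eqref{eq:main} are best possible apart from the value of $c$.

\subsection{The second moment method}
In this subsection we work in the matrix model, where $S\subseteq[n]$ is a clique with probability $q(S)=\prod_{\{i,j\}\subseteq S}p_{ij}$. We say that $G$ \emph{hits} a family $\F$ of vertex sets if some member of $\F$ is a clique of $G$. For a probability measure $\mu$ on $\F$, write $\mu[S]=\mu(\{K\in\F:K\supseteq S\})$.

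\begin{definition}[Capacity]
\label{def:cap}
With the convention $0/0=0$, the capacity of a non-empty family $\F$ is
\[
\capa(\F)=\Bigl(\min_{\mu}\sum_{S\subseteq[n]}\frac{\mu[S]^2}{q(S)}\Bigr)^{-1},
\]
where the minimum is over all probability measures on $\F$.
\end{definition}

The sum is an upper bound for the second moment of a weighted clique count with mean one. The first inequality in the next theorem is therefore the usual second moment method, and the content of the theorem is the converse.

\begin{theorem}
\label{thm:cap}
In the matrix model, every non-empty family $\F$ of subsets of $[n]$ satisfies
\[
\capa(\F)\le\P(G\text{ hits }\F)\le C\capa(\F).
\]
\end{theorem}

The constant does not depend on $n$, on $\F$, or on the sizes of the members of $\F$. By conditioning on the types, the same inequalities hold in the general model with the expected conditional capacity in place of $\capa(\F)$.

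Now suppose that the matrix is known and that we wish to test for a planted clique. Let $\P_K$ be the law of $G$ after all edges inside $K$ are added. The minimax risk is
\[
\risk(\F)=\inf_{\psi}\Bigl(\P(\psi=1)+\max_{K\in\F}\P_K(\psi=0)\Bigr),
\]
where $\psi$ ranges over all tests. The \emph{scan test} rejects when the observed graph hits $\F$, and its risk equals $\P(G\text{ hits }\F)$. Let $\K_k$ be the family of all $k$-subsets of $[n]$.

\begin{corollary}
\label{cor:planted}
The following hold in the matrix model.
\begin{enumerate}
\item For every non-empty family $\F$, the risk of the scan test is at most $C\risk(\F)$.
\item Let $0\le k\le n$ and let $t\ge1$ be an integer. Both $\capa(\K_k)$ and $\risk(\K_k)$ are at most $p^{ct^2}$ if $k=\tcn+t$, and both are at least $1-Cp^{ct}$ if $k=\tcn-t$.
\end{enumerate}
\end{corollary}

Thus the largest $k$ with $\capa(\K_k)\ge1/2$ is within a constant of $\tcn$, and it belongs to $\{\tcn-1,\tcn\}$ when $p$ is small. The same is true for the largest $k$ with $\risk(\K_k)\ge 1/2$.

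\subsection{The effect of a single vertex}
Our last two results describe what is gained by lowering the clique size by exactly one. For $s\in(0,1]$, let $G_s$ be the induced subgraph of $G$ obtained by keeping each vertex independently with probability $s$.

\begin{theorem}
\label{thm:exchange}
For every $\theta\in(0,1/2)$ and every integer $k\ge0$,
\[
\P\bigl(\omega(G)\ge k+1\bigr)\le C_\theta\,\P\bigl(\omega(G_{p^\theta})\ge k\bigr).
\]
\end{theorem}

Two-point concentration fails when, for some $k$, neither $\P(\omega(G)<k)$ nor $\P(\omega(G)>k)$ is small. The next theorem shows that in this case the large cliques must pass through small cliques whose expected number is bounded.

\begin{theorem}
\label{thm:local}
For every $\eta\in(0,1)$ there is $N=N(\eta,p_0)$ such that the following holds in the matrix model. If $\P(\omega(G)<k)\ge\eta$, then there is a deterministic family $\mathcal D$ of non-empty sets of size at most $N$, with $\sum_{S\in\mathcal D}q(S)\le N$, such that with probability at least $1-\eta$ every $(k+1)$-clique of $G$ contains a member of $\mathcal D$.
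\end{theorem}

\section{Examples}
\label{sec:examples}

\subsection{General kernels}
Consider any sequence of models in which $\max_{i\ne j}W(X_i,X_j)\le p_0$ with high probability. Replacing $W$ by $\min(W,p_0)$ leaves the graph unchanged with high probability, so by Theorem~\ref{thm:main} the suitably centered clique numbers form a tight sequence. If this maximum tends to zero in probability, then we can truncate at a level tending to zero and obtain two-point concentration. This applies, for instance, to every bounded kernel multiplied by a vanishing scaling factor. It also covers block models with any number of blocks, and spatial models with any connection function, as long as the largest edge probability vanishes.

\subsection{Random subgraphs of vertex-transitive graphs}
For a graph $\Gamma$, let $\Gamma(p)$ be obtained by keeping each edge independently with probability $p$. The classical two-point theorem concerns complete graphs $\Gamma$. It turns out that symmetry alone is enough.

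\begin{corollary}
\label{cor:transitive}
Let $\Gamma_n$ be a vertex-transitive graph on $n$ vertices and let $0<p_n\le p_0$. Then there are integers $k_n$ such that $\P\bigl(\omega(\Gamma_n(p_n))\in\{k_n-1,k_n\}\bigr)\to1$.
\end{corollary}

This includes all Cayley graphs, Kneser graphs and Johnson graphs. No information about the cliques of $\Gamma_n$ is needed.

\subsection{Sharpness}
Fix $p$ and an integer $N$. Let $\Gamma$ be the complete multipartite graph with $N$ parts of size one and $r=\lfloor\log\log n\rfloor$ further parts of nearly equal size. With high probability, a largest clique of $\Gamma(p)$ among the $N$ singletons extends greedily by one vertex from each large part. Hence $\omega(\Gamma(p))-r$ converges in distribution to the clique number of the Erd\H{o}s--R\'enyi graph $G(N,p)$, which takes $N$ different values. So for fixed $p$, tightness cannot be improved to concentration on a bounded number of values.

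The clique number of $G(N,p)$ is typically about $2\log_{1/p}N$. It equals $N$ with probability $p^{\binom N2}$ and equals $1$ with probability $(1-p)^{\binom N2}$. Letting $N$ grow shows that the form of both tails in \eqref{eq:main} is optimal.

The exponent in Theorem~\ref{thm:exchange} cannot exceed $1/2$. Applying the inequality $t$ times gives $\P(\omega(G)\ge k+t)\le C_\theta^t\,\P(\omega(G_{p^{\theta t}})\ge k)$. For $G=G(n,p)$ and $n\to\infty$, the two clique numbers concentrate around values that differ by $2\theta t+O(1)$, which forces $\theta\le1/2$.

Finally, Assumption~\ref{ass} cannot be dropped. If $p_{ij}=1/2$ on a perfect matching and $p_{ij}=1$ elsewhere, then $\Var(\omega(G))=n/8$.

\section{Discussion and overview}
\label{sec:discussion}

\paragraph{Strict submodularity.}
The proofs rest on one property of cliques. If $S$ and $S'$ are cliques, then $S\cup S'$ is a clique only if a further $|S\setminus S'|\,|S'\setminus S|$ edges are present. Suppose that we distribute a unit of mass $m$ over all vertex sets and put $f=\log(q/m)$. A union bound shows that $f$ is unlikely to be very negative on any clique of $G$. If $-\log m$ is nearly submodular, then the extra edges make $f$ strictly submodular, up to an error term. We show that any mass distribution can be enlarged, at a constant cost, so that this is the case.

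We apply this to the dual solution of the minimization problem in Definition~\ref{def:cap}. Strict submodularity then has two consequences. First, inside any given set, the subsets on which $f$ is small nearly form a chain. This reduces Theorem~\ref{thm:cap} to percolation on a tree. Second, inside a clique of $G$, all non-empty subsets on which $f$ is small can be destroyed by deleting a few vertices. This leads to the other three theorems.

\paragraph{Origins of the methods.}
The construction of $m$ is a finite substitute for the universal semimeasure of algorithmic information theory, whose negative logarithm is nearly submodular \cite{LV}. Passing from two sets to their union and intersection is the standard uncrossing technique for submodular functions. The recursion on the tree is that of Lyons \cite{Lyons}, and correlation inequalities were used in a related way by Pemantle and Peres \cite{PemPer}. The need to control all sub-cliques simultaneously is already visible in \cite{DHM}. Theorem~\ref{thm:local} is in the spirit of the results of Friedgut and Bourgain on coarse thresholds \cite{Friedgut}, although its proof is unrelated.

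\paragraph{Dependence on $p_0$.}
We have not tried to optimize the constants, and we do not determine how the largest possible variance grows as $p_0\to1$. A natural guess is that its order is $1/(1-p_0)$. Note also that for rank-1 graphs whose largest edge probability does not vanish, Theorem~\ref{thm:main} gives bounded fluctuations, whereas the explicit computation in \cite{BCH} gives two values.

\section{Proofs}
\label{sec:proofs}
We first set up the model and construct the function $f$. We then prove Theorems~\ref{thm:cap} and~\ref{thm:exchange}, followed by Theorems~\ref{thm:main} and~\ref{thm:local} and the corollaries. Write
\[
\delta=\log(1/p),\qquad \delta_0=\min\{1,\log(1/p_0)\}\le\delta .
\]

\subsection{Auxiliary results}

\subsubsection{Reduction to finitely many types}
\label{sec:finite}
Replacing $X_i$ by $(i,X_i)$, we may assume that different vertices have disjoint sets of types. For fixed $n$, each $W(X_i,X_j)$ is an $L^1$-limit of its conditional expectations with respect to finite partitions of these sets, and the conditional expectations are again at most $p$. So the law of $G$ is a limit of laws of models with finitely many types. The only statements that we transfer to the general model are Theorem~\ref{thm:exchange} and Lemma~\ref{lem:many}, and both are preserved under such limits. Until Section~\ref{sec:completion} we therefore assume that there are finitely many types.

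Let $V$ be the set of types that occur with positive probability, and let $\rho_v$ be the probability that $v$ occurs. We identify each vertex with its type, so that $G$ is a graph on a random subset of $V$. Call a pair $uv$ \emph{allowed} if $u$ and $v$ are types of different vertices and $W(u,v)>0$. Put $p_{uv}=W(u,v)$ for allowed pairs and $p_{uv}=p$ for all other pairs. For $S\subseteq V$ define the positive numbers
\[
q(S)=\prod_{v\in S}\rho_v\prod_{\{u,v\}\subseteq S}p_{uv},
\qquad q_s(S)=s^{|S|}q(S).
\]
A set is \emph{feasible} if all its pairs are allowed. A feasible set $S$ is a clique of $G_s$ with probability $q_s(S)$, and other sets are never cliques. In the matrix model $q$ agrees with its earlier definition on feasible sets, and discarding the infeasible members of a family affects neither its capacity nor its hitting probability. From now on the families $\F$ and $\K_k$ consist of feasible sets only. We ignore the trivial cases in which they are empty.

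Whenever two sets $S,S'$ are under discussion, we write
\[
U=S\cup S',\qquad R=S\cap S',\qquad a=|S\setminus S'|,\qquad b=|S'\setminus S|.
\]
Assumption~\ref{ass} gives
\begin{equation}
\label{eq:strict}
q_s(U)\,q_s(R)\le e^{-\delta ab}\,q_s(S)\,q_s(S').
\end{equation}

\subsubsection{Duality}
Put $\En_s(\mu)=\sum_{S\subseteq V}\mu[S]^2/q_s(S)$ and $\capa_s(\F)=1/\min_\mu\En_s(\mu)$.

\begin{lemma}
\label{lem:dual}
Let $\kappa=\capa_s(\F)$. Then $\kappa\le\P(G_s\text{ hits }\F)$. Moreover, there is $w:2^V\to[0,\infty)$ with
\[
w(\emptyset)=\kappa,\qquad \sum_{S}w(S)^2q_s(S)=\kappa,\qquad \sum_{S\subseteq K}w(S)\ge1\quad\text{for all }K\in\F.
\]
\end{lemma}
\begin{proof}
Let $\mu$ minimize $\En_s$ and put
\begin{equation}
\label{eq:Y}
Y=\sum_{K\in\F}\frac{\mu(K)}{q_s(K)}\ind{K\text{ is a clique of }G_s}.
\end{equation}
Two feasible sets $K,K'$ are both cliques with probability at most $q_s(K)q_s(K')/q_s(K\cap K')$. Hence $\E Y=1$ and $\E Y^2\le\sum_{K,K'}\mu(K)\mu(K')/q_s(K\cap K')\le\En_s(\mu)$. By the Cauchy--Schwarz inequality, $\P(Y>0)\ge\kappa$.

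Moving $\mu$ towards the point mass at $K\in\F$ does not decrease $\En_s$. Differentiating gives $\sum_{S\subseteq K}\mu[S]/q_s(S)\ge\En_s(\mu)$. So $w(S)=\kappa\,\mu[S]/q_s(S)$ has the required properties.
\end{proof}

\subsubsection{Regularization}
Let $\epsilon=\delta_0/8$. Given $f:2^V\to\mathbb R$ and $K\subseteq V$, define
\[
F_K(j)=\min_{S\subseteq K}\Bigl(f(S)+\epsilon\,\bigl||S|-j\bigr|\Bigr),
\qquad
\phi_K(S)=f(S)-F_K(|S|)\quad\text{for }S\subseteq K.
\]
The function $F_K$ is an $\epsilon$-Lipschitz lower envelope of $f$ inside $K$, and $\phi_K\ge0$ is the height above it. Enlarging $K$ can only increase $\phi_K(S)$. The following deterministic lemma is the main step of the paper.

\begin{lemma}
\label{lem:reg}
Let $s\in(0,1]$ and let $\pi$ be a probability vector on $2^V$. There is $m:2^V\to(0,1]$ with $\sum_Sm(S)\le1$ and $m\ge\pi/4$ such that $f=\log(q_s/m)$ has the following properties.
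\begin{enumerate}
\item For all $S,S'\subseteq V$, the quantity $\Lambda=f(U)+f(R)-f(S)-f(S')+\delta ab$ satisfies
\begin{align}
\Lambda&\le|S|+|S'|+5, \label{eq:crude}\\
\Lambda&\le5\quad\text{if }R=\emptyset, \label{eq:disjoint}\\
\Lambda&\le C+2\log\bigl((a+2)(b+2)\bigr)+2\phi_U(R)^{3/4}. \label{eq:fine}
\end{align}
\item For every $K\subseteq V$ there is a chain $\mathcal C$ of subsets of $K$ with
\[
\sum_{S\subseteq K}e^{-f(S)/2}\le C\sum_{S\in\mathcal C}e^{-f(S)/2}.
\]
\item Let $\lambda\in\mathbb R$ and $\zeta>0$. If $f(S)\ge\lambda+\zeta|S|$ for all $S\subseteq K$, then $\sum_{S\subseteq K}e^{-f(S)/4}\le C_\zeta\,e^{-\lambda/4}$.
\end{enumerate}
\end{lemma}

Note that $\Lambda$ does not change when a function of the form $\alpha|S|+\beta$ is added to $f$.

\begin{proof}
We construct $m$ as a fixed point. The construction involves a normalizing constant $Z$, which we bound afterwards.

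\emph{Step 1: the fixed point.}
Let $u$ be the uniform probability vector on $2^V$. Let $\mathcal M$ be the compact convex set of vectors $m\ge u/4$ of total mass at most one. For $m\in\mathcal M$ put $f=\log(q_s/m)$ and
\[
Z=\max_{K\subseteq V,\ j\ge0}\ \sum_{S\subseteq K,\ |S|=j}\exp\bigl(-\phi_K(S)^{3/4}\bigr).
\]
Then $Z$ is finite, and $Z\ge1$ by the choice $K=\emptyset$. For $R\subseteq S$ with $|S\setminus R|=a$, let
\[
Q(S,R)=\frac13\left(2^{-|S|}+\ind{R=\emptyset}+\frac{\exp(-\phi_S(R)^{3/4})}{Z\,(a+1)(a+2)}\right),
\]
so that $\sum_{R\subseteq S}Q(S,R)\le1$. For $A\subseteq V$ define
\[
m^{\downarrow}(A)=\sum_{S\supseteq A}m(S)Q(S,A),
\qquad
m^{\uparrow}(A)=\sum_{S\cup S'=A}\ \sum_{I\subseteq S\cap S'}\frac{m(S)Q(S,I)\,m(S')Q(S',I)}{m^{\downarrow}(I)} .
\]
The vector $m^\downarrow$ is positive and has total mass at most one. Summing first over $S,S'\supseteq I$ shows that $m^\uparrow$ has the same total mass as $m^\downarrow$. Hence $m\mapsto(u+\pi+m^\downarrow+m^\uparrow)/4$ is a continuous map from $\mathcal M$ to itself. By Brouwer's theorem it has a fixed point, which we call $m$. For any $S,S'$,
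\[
m(U)\,m(R)\ge\tfrac1{16}\,m^\uparrow(U)\,m^\downarrow(R)\ge\tfrac1{16}\,m(S)\,m(S')\,Q(S,R)\,Q(S',R).
\]
Together with \eqref{eq:strict} this gives $\Lambda\le\log16-\log Q(S,R)-\log Q(S',R)$. Since $\log144<5$, the first two terms of $Q$ yield \eqref{eq:crude} and \eqref{eq:disjoint}. The third yields, for every $K\supseteq U$,
\begin{equation}
\label{eq:fineZ}
\Lambda\le5+2\log Z+2\log\bigl((a+2)(b+2)\bigr)+2\phi_K(R)^{3/4}.
\end{equation}
So \eqref{eq:fine} will follow once we show that $Z\le C$.

\emph{Step 2: uncrossing above the envelope.}
Fix $K$, abbreviate $F=F_K$ and $\phi=\phi_K$, and let $S,S'\subseteq K$ with $a,b\ge1$. Since $|U|=|S|+b$ and $|R|=|S'|-b$,
\[
F(|S|)+F(|S'|)-F(|U|)-F(|R|)\le2\epsilon b\le\delta_0ab/4.
\]
Also, $2\log((a+2)(b+2))\le\delta_0ab/4+C$, and $2x^{3/4}\le x/4+C$ for $x\ge0$. Thus \eqref{eq:fineZ} implies
\begin{equation}
\label{eq:uncross}
\phi(U)+\tfrac34\phi(R)+\tfrac12\delta_0ab\le\phi(S)+\phi(S')+D,
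\qquad\text{where } D=2\log Z+C\ge1.
\end{equation}
This is trivially true when $ab=0$ as well. In terms of $\Phi=\phi+D$ we obtain
\begin{equation}
\label{eq:Phi}
\max\{\Phi(U),\Phi(R)\}\le\tfrac43\bigl(\Phi(S)+\Phi(S')\bigr),
\qquad
\tfrac12\delta_0ab\le\Phi(S)+\Phi(S').
\end{equation}

\emph{Step 3: few sets lie close to the envelope.}
Fix $j\ge0$ and $y\ge1$, and let $\mathcal S$ be the family of $j$-subsets $S$ of $K$ with $\Phi(S)\le y$. We claim that
\begin{equation}
\label{eq:count}
|\mathcal S|\le\exp\bigl(Cy^{2/3}\bigr).
\end{equation}
Fix $S_0\in\mathcal S$. Two sets of equal size have $a=b$, so \eqref{eq:Phi} shows that $|S\triangle S_0|\le d$ for all $S\in\mathcal S$, where $d=\lfloor4\sqrt{y/\delta_0}\rfloor$. Let $r$ be the least integer with $(3/2)^r>4y/\delta_0$, and put $\ell=2^{r+2}$. Then $\ell\le Cy^2$, so it suffices to prove that $|\mathcal S|\le(d+1)(d\ell)^d$.

Suppose not. Then more than $(d\ell)^d$ of the sets $S\triangle S_0$ have the same size. The sunflower lemma \cite{ER} states that among more than $i!\,(\ell-1)^i$ distinct sets of size $i$ there are $\ell$ whose pairwise intersections all coincide. Hence there are $S_1,\dots,S_\ell\in\mathcal S$ and $v_1,\dots,v_\ell\in K$ such that $v_i\in S_{i'}\triangle S_0$ if and only if $i=i'$. Choose two disjoint groups of $2^r$ indices for which the $v_i$ are either all outside $S_0$ or all inside $S_0$. In the first case let $A$ and $A'$ be the unions of the $S_i$ over the two groups. In the second case let them be the intersections. In both cases
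\[
|A\setminus A'|\ge2^r\qquad\text{and}\qquad|A'\setminus A|\ge2^r.
\]
We can form $A$ and $A'$ in $r$ rounds of pairwise unions or intersections. The first inequality in \eqref{eq:Phi} therefore gives $\Phi(A),\Phi(A')\le(8/3)^ry$. The second now gives $\delta_04^r/2\le2(8/3)^ry$, contradicting the choice of $r$. This proves \eqref{eq:count}.

\emph{Step 4: the bound on $Z$.}
Group the sets in the definition of $Z$ by the integer part of $\phi_K$. By \eqref{eq:count},
\[
Z\le\sum_{x=0}^\infty\exp\bigl(-x^{3/4}+C(x+1+D)^{2/3}\bigr)\le C\exp\bigl(CD^{2/3}\bigr).
\]
Hence $\log Z\le C+C(2\log Z+C)^{2/3}$. As $Z$ is finite, this forces $Z\le C$, and so $D\le C$. Part (a) is proved. Moreover, $x/4\ge x^{3/4}-C$ for $x\ge0$, so for $\gamma\in\{1/4,1/2\}$ we have
\begin{equation}
\label{eq:level}
\sum_{S\subseteq K}e^{-\gamma f(S)}
=\sum_{j\ge0}e^{-\gamma F_K(j)}\sum_{S\subseteq K,\ |S|=j}e^{-\gamma\phi_K(S)}
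\le C\sum_{j\ge0}e^{-\gamma F_K(j)}.
\end{equation}

\emph{Step 5: parts (b) and (c).}
Under the hypothesis of (c) we have $F_K(j)\ge\lambda+\min\{\zeta,\epsilon\}j$, so (c) follows from \eqref{eq:level}.

For (b), suppose that $S$ attains the minimum defining $F_K(j)$. Then $F_K(|S|)\ge F_K(j)-\epsilon\bigl||S|-j\bigr|=f(S)$, so $\phi_K(S)=0$. Let $\mathcal Z$ contain one set with $\phi_K=0$ of each size for which such a set exists. Sets of equal size with $\phi_K=0$ have the same value of $f$, so every $F_K(j)$ is attained in $\mathcal Z$. Therefore
\[
\sum_{j\ge0}e^{-F_K(j)/2}\le\sum_{S\in\mathcal Z}e^{-f(S)/2}\sum_{i\in\mathbb Z}e^{-\epsilon|i|/2}\le C\sum_{S\in\mathcal Z}e^{-f(S)/2}.
\]
By \eqref{eq:uncross}, any two members of $\mathcal Z$ satisfy $ab\le2D/\delta_0$. They are thus nested whenever their sizes differ by more than $2D/\delta_0$. Splitting $\mathcal Z$ by size modulo $\lfloor2D/\delta_0\rfloor+1$ partitions it into a bounded number of chains. We let $\mathcal C$ be the chain with the largest contribution.
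\end{proof}

\subsubsection{The slack function}
Given $\F$ and $s$, take $\kappa$ and $w$ from Lemma~\ref{lem:dual} and apply Lemma~\ref{lem:reg} to $\pi=w^2q_s/\kappa$. We call the resulting $f$ the \emph{slack function} of $(\F,s)$. Since $m\ge\pi/4$ and $m(\emptyset)\le1$,
\begin{equation}
\label{eq:wf}
w(S)\le2\sqrt\kappa\,e^{-f(S)/2}\qquad\text{and}\qquad f(\emptyset)\ge0.
\end{equation}
For every $\zeta>0$ there is a constant $C'_\zeta$ such that
\begin{equation}
\label{eq:witness}
\text{every $K\in\F$ has a subset $S$ with }f(S)<\log(C'_\zeta\kappa)+\zeta|S|.
\end{equation}
Indeed, otherwise \eqref{eq:wf} and Lemma~\ref{lem:reg}(c) give
\[
1\le\sum_{S\subseteq K}w(S)\le2\sqrt\kappa\Bigl(\sum_{S\subseteq K}e^{-f(S)/4}\Bigr)^2\le2C_\zeta^2\,(C'_\zeta)^{-1/2},
\]
which is false for $C'_\zeta=5C_\zeta^4$. Finally, put
\[
h(S)=\log\bigl(q(S)/m(S)\bigr)=f(S)+|S|\log(1/s).
\]
For every real $\lambda$, a union bound gives
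\begin{equation}
\label{eq:union}
\P\bigl(h(S)<\lambda\text{ for some clique $S$ of }G\bigr)\le\sum_{S:\,h(S)<\lambda}q(S)\le e^\lambda\sum_Sm(S)\le e^{\lambda}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:cap}: Converse to the second moment method}
Lemma~\ref{lem:reg}(b) reduces the theorem to a statement about chains, which we prove by arranging the best chains in a tree.

\begin{lemma}
\label{lem:chain}
Let $w:2^V\to[0,\infty)$. The probability that there is a chain $\mathcal C$ of cliques of $G_s$ with $\sum_{S\in\mathcal C}w(S)\ge1$ is at most $C\sum_Sw(S)^2q_s(S)$.
\end{lemma}
\begin{proof}
The vertex set of $G_s$ contains $S$ with probability at most $s^{|S|}\prod_{v\in S}\rho_v$, and adding edges only makes the event more likely. After conditioning on the vertex set, it therefore suffices to treat the case where all vertices are present, $s=\rho_v=1$, and each pair $uv$ is an edge independently with probability $p_{uv}$. If $w(S)\ge1/4$ for some $S$ with $|S|\le1$, then the bound holds with $C=16$. Otherwise such sets contribute less than $1/2$ to any chain. Replacing $w(S)$ by $2w(S)\ind{|S|\ge2}$, we may assume that $w$ vanishes on them.

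Define a tree whose nodes are the root $\emptyset$ and all sets of size at least two. Put $H(\emptyset)=0$. For any other node $S$, choose as its parent a node $S^-\subsetneq S$ with the largest value of $H$, and put $H(S)=H(S^-)+w(S)$. Then $H(S)$ is the largest weight of a chain of subsets of $S$. Note that $r_S=q(S)/q(S^-)\le p$, since $S$ contains a pair that is not in $S^-$.

Let $x_S$ be the conditional probability, given that $S$ is a clique, that the subtree rooted at $S$ contains a clique with $H\ge1$. We have to bound $x_\emptyset$. Suppose that $H(S)<1$ and condition on $S$ being a clique. For each child $T$ of $S$, the event that the subtree of $T$ contains such a clique is increasing in the remaining edges and has probability $r_Tx_T$. By Harris' inequality \cite{Harris}, decreasing events in a product space are positively correlated, so $1-x_S\ge\prod_T(1-r_Tx_T)$. Let
\[
\Psi(x)=\frac{x}{2-x}=\tanh\Bigl(-\tfrac12\log(1-x)\Bigr).
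\]
As $\tanh$ is increasing and subadditive on $[0,\infty)$, we get
\begin{equation}
\label{eq:parallel}
\Psi(x_S)\le\sum_{T:\,T^-=S}\Psi(r_Tx_T).
\end{equation}

Let $z_S=\max\{1-H(S),0\}$, and let $e_S$ be the sum of $w(T)^2q(T)/q(S)$ over all strict descendants $T$ of $S$. We show by induction from the leaves that
\begin{equation}
\label{eq:induction}
e_S\ge(1-p)\,\Psi(x_S)\,z_S^2.
\end{equation}
This is trivial if $H(S)\ge1$. Otherwise, let $T$ be a child of $S$ with $x_T>0$. We have $z_S\le w(T)+z_T$, so the Cauchy--Schwarz inequality and the induction hypothesis give
\[
z_S^2\le\bigl(w(T)^2+e_T\bigr)\Bigl(1+\frac1{(1-p)\Psi(x_T)}\Bigr)
=\bigl(w(T)^2+e_T\bigr)\frac{2/x_T-p}{1-p}
\le\frac{r_T\bigl(w(T)^2+e_T\bigr)}{(1-p)\Psi(r_Tx_T)} .
\]
The last step uses $r_T\le p$. Since $e_S=\sum_{T:\,T^-=S}r_T(w(T)^2+e_T)$, summing over the children and using \eqref{eq:parallel} proves \eqref{eq:induction}. At the root we obtain $x_\emptyset\le2e_\emptyset/(1-p_0)$, as required.
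\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
We prove the more general statement
\begin{equation}
\label{eq:caps}
\capa_s(\F)\le\P(G_s\text{ hits }\F)\le C\capa_s(\F),\qquad s\in(0,1].
\end{equation}
The lower bound is in Lemma~\ref{lem:dual}. Let $f$ be the slack function of $(\F,s)$ and put $w'=C\sqrt\kappa\,e^{-f/2}$. If $C$ is large enough, then by Lemma~\ref{lem:dual}, \eqref{eq:wf} and Lemma~\ref{lem:reg}(b), every $K\in\F$ contains a chain of $w'$-weight at least one. Furthermore, $\sum_Sw'(S)^2q_s(S)=C^2\kappa\sum_Sm(S)\le C^2\kappa$. The upper bound now follows from Lemma~\ref{lem:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exchange}: The effect of a single vertex}
In the next two lemmas $f$ is a function given by Lemma~\ref{lem:reg}, the set $B\subseteq V$ is non-empty, and
\begin{equation}
\label{eq:g}
g(S)=f(S)+\alpha|S|+\beta\quad\text{satisfies}\quad g(S)\ge0\text{ for all }S\subseteq B,
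\end{equation}
where $\alpha,\beta\in\mathbb R$. We show that the subsets of $B$ on which $g$ is small can be met by few vertices. The first lemma applies when the gain $\delta ab$ dominates the error in \eqref{eq:crude}.

\begin{lemma}
\label{lem:coarse}
For every $\theta\in(0,1/2)$ there is $L=L(\theta)\ge1$ with the following property. Assume \eqref{eq:g}, and let $t\ge1$ be an integer with $\delta t\ge L$. Let $\mathcal J$ be a family of non-empty subsets of $B$, each satisfying $g(J)\le\theta\delta t|J|$. Suppose that $t=1$, or that all members of $\mathcal J$ have size at least $Lt$. Then some set of at most $t$ vertices meets every member of $\mathcal J$.
\end{lemma}
\begin{proof}
Fix $\theta'\in(\theta,1/2)$ and take $L$ with $L\ge7/(\theta'-\theta)$ and $(L-1)(1/2-\theta')>\theta$. Suppose that the conclusion fails. Let $I_0$ be a smallest member of $\mathcal J$ and put $j=|I_0|$. As long as $|I_{r-1}|\ge t$, choose $t$ elements of $I_{r-1}$, choose $J\in\mathcal J$ avoiding them, and put $I_r=I_{r-1}\cap J$. Write $i_r=|I_r|$ and $a_r=i_{r-1}-i_r\ge t$. The process stops at a set $I_\ell$ with $i_\ell\le t-1$.

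Apply \eqref{eq:crude} to $I_{r-1}$ and $J$. The error term is at most $7|J|\le(\theta'-\theta)\delta t|J|$, and $g(I_{r-1}\cup J)\ge0$. Using $t\le a_r$ and $|J|\ge j$, we find
\[
g(I_r)-g(I_{r-1})\le\theta'\delta t|J|-\delta a_r(|J|-i_r)\le\delta a_r\bigl(i_r-(1-\theta')j\bigr).
\]
Next, $2a_ri_r=i_{r-1}^2-i_r^2-a_r^2\le i_{r-1}^2-i_r^2-ta_r$, so that
\[
2\sum_{r=1}^\ell a_ri_r\le(j-i_\ell)(j+i_\ell-t)\le(j-i_\ell)\,j.
\]
Summing the increments of $g$ gives
\[
0\le g(I_\ell)\le\delta j\Bigl(\theta t-(j-i_\ell)\bigl(\tfrac12-\theta'\bigr)\Bigr).
\]
If $j\ge Lt$, then the right-hand side is negative, a contradiction. If $t=1$, then $i_\ell=0$ and we use instead the sharper bound $2\sum_ra_ri_r\le j(j-1)$ from the same display. It gives $g(I_\ell)\le\delta j\bigl(\theta-\tfrac12-j(\tfrac12-\theta')\bigr)<0$, again a contradiction.
\end{proof}

The second lemma removes the condition $\delta t\ge L$ for $t=1$, by means of the finer bound \eqref{eq:fine}.

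\begin{lemma}
\label{lem:one}
For every $\theta\in(0,1/2)$ there is $M=M(\theta,p_0)>0$ with the following property. Assume \eqref{eq:g} with $0\le\alpha\le\delta$. Then there is $v\in B$ such that
\[
g(S)>\theta\delta|S|-M\qquad\text{for all }S\subseteq B\setminus\{v\}.
\]
\end{lemma}
\begin{proof}
Call $S\subseteq B$ \emph{bad} if $g(S)\le\theta\delta|S|-M$. Bad sets have size at least $M/\delta>0$. Suppose that every $v\in B$ is avoided by a bad set $S_v$. Fix $\theta<\theta_1<\theta_2<1/2$ and let $L=L(\theta_2)$. If $\delta\ge L$, then Lemma~\ref{lem:coarse} with $t=1$ gives a contradiction. So assume that $\delta<L$, and fix an integer $t$ with $\delta_0t\ge L$ and $(t+1)\theta_1<t\theta_2$. Let $A$ be a smallest bad set. Its size $j\ge M/L$ can be made as large as we wish by the choice of $M$. Implicit constants below depend only on $\theta$ and $p_0$.

Let $T\subseteq B$ with $|T|\le t$. Start from $J=A$. As long as $J$ contains some $v\in T$, replace $J$ by $J\cap S_v$. There are at most $t$ steps. We claim that each of them removes $O(\sqrt j)$ elements and increases $g$ by at most $\theta_1\delta j$.

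Consider one step. By induction, $g(J)\le(t+1)\theta_1\delta j=O(j)$. Use the notation $U,R,a,b$ for the pair $J,S_v$, and put $\sigma=|S_v|\ge j\ge|J|$. Then $a\ge1$ and $b\ge a+\sigma-j$. By \eqref{eq:crude} and $g(U)\ge0$,
\[
g(R)+\delta ab\le g(J)+g(S_v)+7\sigma=O(\sigma).
\]
Hence $g(R)=O(\sigma)$ and $a(a+\sigma-j)=O(\sigma)$. If $\sigma\le2j$ the latter gives $a=O(\sqrt j)$, and if $\sigma>2j$ it gives $a=O(1)$. This proves the first part of the claim. For the second part, note that
\[
\phi_U(R)\le f(R)-\min_{I\subseteq U}f(I)\le g(R)+\alpha|U|=O(\sigma).
\]
So the error in \eqref{eq:fine} is $O(\sigma^{3/4})$, which is at most $(\theta_1-\theta)\delta\sigma$ when $M$ is large. Since $ab\ge\sigma-j\ge0$, we obtain
\[
g(R)\le g(J)+\theta_1\delta\sigma-\delta(\sigma-j)\le g(J)+\theta_1\delta j,
\]
and the claim follows.

The process ends at a set $J_T$ that avoids $T$ and satisfies $g(J_T)\le(t+1)\theta_1\delta j$ and $|J_T|\ge j-O(\sqrt j)$. For large $M$ this implies $|J_T|\ge Lt$ and $g(J_T)\le\theta_2\delta t|J_T|$. No set of at most $t$ vertices meets all the sets $J_T$, which contradicts Lemma~\ref{lem:coarse}.
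\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Let $s=p^\theta$, let $f$ be the slack function of $(\K_k,s)$, and let $\kappa=\capa_s(\K_k)$. Fix $\theta'\in(\theta,1/2)$ and put
\[
\zeta=(\theta'-\theta)\delta_0,\qquad M=M(\theta',p_0),\qquad\lambda=\log(C'_\zeta\kappa)+M.
\]
Suppose that $B$ is a $(k+1)$-clique of $G$ and that $h(S)=f(S)+\theta\delta|S|\ge\lambda$ for all $S\subseteq B$. Apply Lemma~\ref{lem:one} with $\theta'$ to $g=h-\lambda$. We obtain $v\in B$ such that all $S\subseteq B\setminus\{v\}$ satisfy
\[
f(S)>\lambda-M+(\theta'-\theta)\delta|S|\ge\log(C'_\zeta\kappa)+\zeta|S|.
\]
Since $B\setminus\{v\}\in\K_k$, this contradicts \eqref{eq:witness}. Hence every $(k+1)$-clique contains a clique with $h<\lambda$. By \eqref{eq:union} and Lemma~\ref{lem:dual},
\[
\P(\omega(G)\ge k+1)\le e^\lambda=C'_\zeta e^M\kappa\le C_\theta\,\P(\omega(G_s)\ge k). \qedhere
\]
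\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Concentration of the clique number}

\subsubsection{Removing many vertices}
Iterating Theorem~\ref{thm:exchange} would lose a constant factor at each step. For large deviations we use the following estimate instead.

\begin{lemma}
\label{lem:many}
There are $c_0>0$ and an integer $C_0\ge1$, depending only on $p_0$, such that for all integers $k$ and $t\ge1$,
\[
\P\bigl(\omega(G_{p^t})\ge k\bigr)<c_0
\qquad\text{implies}\qquad
\P\bigl(\omega(G)\ge k+C_0t\bigr)\le p^{t^2}.
\]
\end{lemma}
\begin{proof}
Take $c_0=\min\{1,1/C'_{\delta_0}\}$, so that the hypothesis forces $k\ge1$. Let $f$ be the slack function of $(\K_k,p^t)$. Then $h(S)=f(S)+\delta t|S|$, and $\kappa<c_0$ by Lemma~\ref{lem:dual}. Call a non-empty set \emph{bad} if $h(S)\le2\delta t|S|$. By \eqref{eq:witness}, every $K\in\K_k$ has a subset with $f(S)<\delta_0|S|$. This subset is non-empty because $f(\emptyset)\ge0$, and so it is bad.

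By \eqref{eq:union}, with probability at least $1-p^{t^2}$ all cliques of $G$ satisfy $h\ge-\delta t^2$. We show that on this event the bad subsets of any non-empty clique $B$ can be met by $C_0t$ vertices. This proves the lemma, because if $|B|\ge k+C_0t$ then the remaining vertices would contain a member of $\K_k$ without a bad subset.

Let $L=L(1/4)$ and $t'=C_1t$, where $C_1\ge12$ is an integer with $\delta_0C_1\ge L$. The function $g=h+\delta t^2$ satisfies \eqref{eq:g}. A bad set of size at least $Lt'$ has $g(S)\le3\delta t|S|\le\delta t'|S|/4$. By Lemma~\ref{lem:coarse}, at most $t'$ vertices suffice to meet all such subsets of $B$.

Among the bad subsets of $B$ of size less than $Lt'$, take a maximal disjoint collection $S_1,\dots,S_r$. Its union $A$ meets all bad subsets of size less than $Lt'$. Put $N=|A|$, and suppose that $N\ge t$. Repeated use of \eqref{eq:disjoint}, together with $h(\emptyset)\ge0$, gives
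\[
-\delta t^2\le h(A)\le\sum_{i}\bigl(h(S_i)+5\bigr)-\delta\sum_{i<i'}|S_i||S_{i'}|
\le N(2\delta t+5)-\tfrac12\delta N(N-Lt').
\]
Dividing by $\delta N$ shows that $N\le Lt'+6t+10/\delta_0$. So in all cases $t'+N\le C_0t$ for a suitable $C_0$.
\end{proof}

\subsubsection{Completion of the proof}
\label{sec:completion}
By Section~\ref{sec:finite}, Theorem~\ref{thm:exchange} and Lemma~\ref{lem:many} hold for general types, to which we now return. The last ingredient expresses that $G$ contains about $1/s$ disjoint copies of $G_s$.

\begin{lemma}
\label{lem:split}
For all $s\in(0,1]$ and all $k$, we have $\P(\omega(G)<k)\le\exp\bigl(-\P(\omega(G_s)\ge k)/(2s)\bigr)$.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor1/s\rfloor\ge1/(2s)$. Independently for each vertex, place it in at most one of the sets $A_1,\dots,A_\ell$, choosing each set with probability $s$. The function $\xi(A)=\P(\omega(G[A])<k)$ is decreasing in $A\subseteq[n]$. Subgraphs induced on disjoint sets are independent, so $\P(\omega(G)<k)\le\E\prod_i\xi(A_i)$.

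Fix the memberships of all vertices but one. Adding this vertex to $A_i$ multiplies $\xi(A_i)$ by $1-y_i$ for some $y_i\in[0,1]$. Since $1-s\sum_iy_i\le\prod_i(1-sy_i)$, the expectation does not decrease if the vertex instead joins each set independently with probability $s$. Doing this for one vertex after another gives $\E\prod_i\xi(A_i)\le\P(\omega(G_s)<k)^\ell$, which implies the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper tail.} By definition, $\P(\omega(G)\ge\tcn+1)<p^{1/6}$. In particular $\P(\omega(G)<\tcn+1)\ge1-p_0^{1/6}$, so Lemma~\ref{lem:split} gives $\P(\omega(G_s)\ge\tcn+1)\le Cs$ for all $s$. For $s=p^r$ this is less than $c_0$ once $r\ge r_0$, where $r_0$ depends only on $p_0$. By Lemma~\ref{lem:many},
\[
\P(\omega(G)\ge\tcn+1+C_0r)\le p^{r^2}\qquad\text{for all integers }r\ge r_0.
\]
This proves the first bound in \eqref{eq:main} for large $t$. For the remaining values of $t$ it follows from the bound $p^{1/6}$ by taking $c$ small.

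\emph{Lower tail.} We claim that for every integer $t\ge1$ there is $s\in(0,1]$ with
\begin{equation}
\label{eq:lower}
\P\bigl(\omega(G_s)\ge\tcn-t\bigr)\ge c\,s\,p^{-ct}.
\end{equation}
If $t<C_0$, take $s=p^{1/3}$. Theorem~\ref{thm:exchange} gives $\P(\omega(G_s)\ge\tcn-1)\ge c\,p^{1/6}=c\,s\,p^{-1/6}$, which suffices. If $t\ge C_0$, take $r=\lfloor t/C_0\rfloor\ge t/(2C_0)$ and $s=p^r$. Since $\P(\omega(G)\ge\tcn)\ge p^{1/6}>p^{r^2}$, Lemma~\ref{lem:many} gives $\P(\omega(G_s)\ge\tcn-C_0r)\ge c_0=c_0\,s\,p^{-r}$. This proves \eqref{eq:lower}, and Lemma~\ref{lem:split} yields the second bound in \eqref{eq:main}.

Summing the two tails and using $p\le p_0$ gives $\E[(\omega(G)-\tcn)^2]\le C$. The last assertion of the theorem is the case $t=1$ of \eqref{eq:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}: Local obstructions}
Let $w$ and $f$ be associated with $(\K_k,1)$, so that $h=f$. By Lemma~\ref{lem:dual} we have $w(\emptyset)=\kappa\le1-\eta$. Together with \eqref{eq:wf}, this shows that every $K\in\K_k$ satisfies
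\begin{equation}
\label{eq:nonempty}
\eta\le\sum_{\emptyset\ne S\subseteq K}w(S)\le2\sum_{\emptyset\ne S\subseteq K}e^{-f(S)/2}.
\end{equation}
By \eqref{eq:union}, with probability at least $1-\eta$ all cliques of $G$ have $f\ge\log\eta$. On this event let $B$ be a $(k+1)$-clique. Lemma~\ref{lem:one}, applied to $g=f-\log\eta$ with $\theta=1/3$, gives a $k$-subset $K$ of $B$ such that
\begin{equation}
\label{eq:growth}
f(S)\ge\log\eta-M+\delta_0|S|/3\qquad\text{for all }S\subseteq K.
\end{equation}
By Lemma~\ref{lem:reg}(c), $\sum_{S\subseteq K}e^{-f(S)/4}\le C_\eta$. Comparing with \eqref{eq:nonempty}, some non-empty $S\subseteq K$ has $e^{-f(S)/4}\ge\eta/(2C_\eta)$. Thus $f(S)\le N_1$, and by \eqref{eq:growth} also $|S|\le N_2$, where $N_1$ and $N_2$ depend only on $\eta$ and $p_0$. Let $\mathcal D$ be the family of all non-empty feasible sets with $f(S)\le N_1$ and $|S|\le N_2$. Then $\sum_{S\in\mathcal D}q(S)\le e^{N_1}\sum_Sm(S)\le e^{N_1}$. \qed

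\subsection{Proofs of Corollaries~\ref{cor:planted} and~\ref{cor:transitive}}

\begin{proof}[Proof of Corollary~\ref{cor:planted}]
If $\F$ has no feasible member, then the scan test has risk zero. Otherwise let $\mu$ and $Y$ be as in \eqref{eq:Y} with $s=1$. Then $Y$ is the density of $\sum_K\mu(K)\P_K$ with respect to $\P$, so $\risk(\F)\ge\E\min\{1,Y\}$. Recall that $\E Y=1$ and $\E Y^2\le1/\capa(\F)$. By the Cauchy--Schwarz inequality,
\[
\E\min\{1,Y\}\ge\E\Bigl[\frac{Y}{1+Y}\Bigr]\ge\frac1{\E[Y(1+Y)]}\ge\frac{\capa(\F)}2 .
\]
Part (a) now follows from Theorem~\ref{thm:cap}.

In part (b), both quantities are at most $\P(\omega(G)\ge k)$, so the case $k=\tcn+t$ follows from Theorem~\ref{thm:main}. For $k=\tcn-t$, take $s$ from \eqref{eq:lower}. Every measure $\nu$ on $\K_k$ satisfies $\En_1(\nu)-1\le s\,\En_s(\nu)$, because the empty set contributes one to $\En_1(\nu)$. By \eqref{eq:caps},
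\[
\frac1{\capa(\K_k)}-1\le\frac{s}{\capa_s(\K_k)}\le\frac{Cs}{\P(\omega(G_s)\ge k)}\le Cp^{ct}.
\]
This gives the bound on the capacity. It also gives $\Var(Y)\le Cp^{ct}$ for $\F=\K_k$, and hence $\risk(\K_k)\ge\E\min\{1,Y\}=1-\tfrac12\E|Y-1|\ge1-Cp^{ct/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
Write $G=\Gamma_n(p_n)$. Suppose that there are $\eta>0$ and a subsequence along which any two consecutive values of $\omega(G)$ have total probability at most $1-3\eta$. By Theorem~\ref{thm:main}, $p_n$ is bounded away from zero along this subsequence. Let $k$ be the least integer with $\P(\omega(G)<k)\ge\eta$. Then $\P(\omega(G)<k-1)<\eta$, and so $\P(\omega(G)\ge k+1)\ge2\eta$. The first moment bound $\P(\omega(G)\ge k+1)\le n^{k+1}p_0^{k(k+1)/2}$ shows that $k=O(\log n)$.

Take $\mathcal D$ from Theorem~\ref{thm:local}, keeping only sets with $q(S)>0$. Each of these has $q(S)\ge p_n^{N^2}$, so the union $A$ of the members of $\mathcal D$ has bounded size. Whenever $G$ has a $(k+1)$-clique, choose one uniformly at random. With probability at least $\eta$, a clique is chosen and meets $A$. By vertex-transitivity, however, any given vertex is in the chosen clique with probability at most $(k+1)/n$. Hence $\eta\le|A|(k+1)/n\to0$, a contradiction.
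\end{proof}

\end{document}
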